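\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath, amsthm, amssymb, microtype, geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\renewcommand*{\thethm}{\Alph{thm}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{quest}[lemma]{Question}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\cB}{\mathcal{B}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\title{The metric dimension of Hamming graphs over large alphabets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The metric dimension of the Hamming graph on $[q]^n$ is the number of questions needed in static black-peg Mastermind with $n$ pegs and $q$ colours. We prove that it equals $(6/(2+\theta)+o(1))q$ as $n\to\infty$, uniformly in $q\ge n^6$, where $\theta=\min\{1,\log q/(n\log n)\}$. For fixed $n$ we prove that it is asymptotic to $\lambda_nq$ with $2-\lambda_n=e^{-n\log n+O(n)}$, and that the formula $\lambda_n=2n/(n+1)$, known for $n\le3$, fails for every $n\ge4$.
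\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A set $R$ of vertices of a connected graph is \emph{resolving} if every vertex is determined by its distances to the members of $R$. The least size of a resolving set is the \emph{metric dimension} of the graph \cite{HM,Slater}. See \cite{Caceres} for background and applications.

Let $\beta(n,q)$ be the metric dimension of the Hamming graph, whose vertices are the words of length $n$ over $q$ letters. Equivalently, $\beta(n,q)$ is the least number of questions, all asked in advance, that identify the secret in black-peg Mastermind with $n$ pegs and $q$ colours. Small alphabets are well understood. For fixed $q$ one has $\beta(n,q)=(2+o(1))n/\log_qn$. The case $q=2$ is the coin weighing problem of Erd\H{o}s and R\'enyi \cite{ER,Lindstrom,CM}, and the general case is due to Jiang and Polyanskii \cite{JP}. Chv\'atal \cite{Chvatal} and Doerr, Doerr, Sp\"ohel and Thomas \cite{DDST} found the order of magnitude for $q\le n$. For $q\ge n$, Berger, Chute and Stone \cite{BCS} gave the upper bound $O(q\log q)$.

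When $n$ is fixed and $q$ grows, the answer has been found one dimension at a time:
\begin{equation}\label{eq:known}
\beta(1,q)=q-1,\qquad \beta(2,q)=\left\lfloor\frac{4q-2}{3}\right\rfloor,\qquad \beta(3,q)=\left\lfloor\frac{3q}{2}\right\rfloor .
\end{equation}
The second formula is due to C\'aceres et al.\ \cite{Caceres} and the third to J\"ager and Drewes \cite{JD3}. Gledel and J\"ager \cite{GJ} treat three alphabets of different sizes. J\"ager and Drewes \cite{JDAB} expected their methods to apply also to constant $n>3$, but to our knowledge these cases have remained open, including the four pegs of the commercial game. The three slopes in \eqref{eq:known} all have the form $2n/(n+1)$. Does this pattern continue? What is the leading constant when the alphabet is much larger than the dimension?

We answer the second question with a formula that moves continuously from $3$ to $2$ as $q$ grows to $n^n$, and we answer the first in the negative.

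\begin{thm}\label{thm:large}
Let $n\ge3$ and $q\ge n^6$, and put $\theta:=\min\{1,\log q/(n\log n)\}$. Then
\[
\beta(n,q)=\left(\frac{6}{2+\theta}+O\left(\frac{\log\log n}{\log n}\right)\right)q .
\]
\end{thm}

\begin{thm}\label{thm:fixed}
For every $n\ge1$ the limit $\lambda_n:=\lim_{q\to\infty}\beta(n,q)/q$ exists. It equals $2n/(n+1)$ if and only if $n\le3$. Moreover,
\[
\frac{4}{(n+2)!}\le 2-\lambda_n\le\frac{2^{n+1}}{(n-2)!},
\]
where the first inequality holds for all $n$ and the second for all sufficiently large $n$.
\end{thm}

Logarithms are natural unless a base is shown, and all implied constants are absolute. By Theorem~\ref{thm:fixed}, fewer than $2q$ questions suffice for any fixed number of pegs once $q$ is large. We do not determine the exact value of $\lambda_n$ for any $n\ge4$.

Both theorems are proved in the language of set systems, where each pair (peg, colour) is represented by the set of questions in which it occurs. As in \cite{JD3,GJ}, the task is to control the colours that occur only once or twice. We show that the sets of size two form a graph of average degree at most $(\theta+o(1))n$, and that a Cayley graph of a symmetric group attains this bound.

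The rest of the paper is arranged as follows. Section~\ref{sec:prelim} translates the problem into one about block systems. Section~\ref{sec:star} contains the constructions. In Section~\ref{sec:many} we derive Theorem~\ref{thm:large} from a statement about block systems, Theorem~\ref{thm:systems}, and then prove that statement. In Section~\ref{sec:stable} we study systems that can be repeated arbitrarily often and obtain Theorem~\ref{thm:fixed}. Section~\ref{sec:remarks} lists some remaining questions.

\section{Preliminaries}\label{sec:prelim}

\subsection{Words}
We write $[q]:=\{1,\ldots,q\}$ and assume $q\ge2$ whenever we speak of $\beta(n,q)$. The distance between $x,y\in[q]^n$ in the Hamming graph is
\[
d(x,y):=|\{i\in[n]~:~x_i\ne y_i\}|.
\]
The indicator function of a set $B$ is denoted by $\one_B$, and $\one_v:=\one_{\{v\}}$.

\subsection{Block systems}
A \emph{system} with $n$ types consists of a finite set $V$ of \emph{points} and, for each $i\in[n]$, a finite indexed family $\cB_i$ of pairwise disjoint subsets of $V$, the \emph{blocks of type $i$}. Blocks may be empty, and blocks with different indices or types are regarded as different even when they are equal as sets. Blocks of size one, two and three are called \emph{singletons}, \emph{edges} and \emph{triples}. Disjoint unions of systems are formed type by type.

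A \emph{relation} is a nonzero function $\eps$ from the blocks to $\{-1,0,1\}$ that satisfies
\[
\sum_B\eps(B)\one_B=0
\]
and takes each of the values $1$ and $-1$ at most once on each $\cB_i$. Its \emph{signature} is the pair $(I^+,I^-)$, where $I^\pm$ is the set of types on which $\eps$ takes the value $\pm1$. The support of $\eps$ thus consists of $|I^+|+|I^-|\le2n$ blocks. The relation is \emph{balanced} if $I^+=I^-$. A set of blocks is \emph{admissible} if it is nonempty and contains at most two blocks of each type.

\begin{definition}
A system is
\begin{enumerate}
\item \emph{separating} if it has no balanced relation;
\item \emph{stable} if every finite disjoint union of copies of it is separating;
\item \emph{peelable} if every admissible set of blocks covers some point exactly once.
\end{enumerate}
\end{definition}

All three properties survive deleting blocks and permuting types. A peelable system has no relations, since the support of a relation is admissible. A disjoint union of peelable systems is peelable. Hence peelable systems are stable, and stable systems are separating.

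\begin{lemma}\label{lem:injective}
In a separating system, let $I$ and $J$ be disjoint sets of types. Then a choice of one block $B_i\in\cB_i$ for each $i\in I\cup J$ is determined by the function
\[
\sum_{i\in I}\one_{B_i}-\sum_{i\in J}\one_{B_i}.
\]
\end{lemma}
\begin{proof}
Suppose that two different choices give the same function, and subtract the two expressions. A type on which the choices agree cancels. Every other type contributes one block with coefficient $1$ and another with coefficient $-1$. This is a balanced relation.
\end{proof}

\subsection{Resolving sets as block systems}
Let $b(n,q)$ be the least number of points in a separating system with at least $q$ blocks of each of $n$ types. Taking $nq$ disjoint singletons shows that $b(n,q)\le nq$.

\begin{lemma}\label{lem:translate}
We have $b(n,q)\le\beta(n,q)\le b(n,q)+n+1$.
\end{lemma}
\begin{proof}
Given a resolving set $R$, take $V=R$ and $B_{i,a}:=\{r\in R:r_i=a\}$ for $i\in[n]$ and $a\in[q]$. Then
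\[
n-d(x,r)=\sum_{i=1}^n\one_{B_{i,x_i}}(r)\qquad\text{for } x\in[q]^n,\ r\in R.
\]
A balanced relation with signature $(I,I)$ would give two words that differ exactly on $I$ and have the same distances to $R$. This proves the first inequality.

Conversely, take a separating system on $b(n,q)$ points and select blocks $B_{i,1},\ldots,B_{i,q-1}$ of each type $i$. To a point $v$ assign the word whose $i$th letter is $a$ if $v\in B_{i,a}$, and is $q$ if there is no such $a$. Add the word $z=(q,\ldots,q)$ and the $n$ words $z^{(i)}$ obtained by changing the $i$th letter of $z$ to $1$.

Suppose that $x$ and $y$ have the same distances to all these words. We have $d(x,z^{(i)})-d(x,z)=1$ exactly when $x_i=q$, so $x$ and $y$ have the letter $q$ on the same set $J$ of positions. Subtracting the contribution of these positions gives
\[
\sum_{i\notin J}\one_{B_{i,x_i}}=\sum_{i\notin J}\one_{B_{i,y_i}},
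\]
and Lemma~\ref{lem:injective} yields $x=y$.
\end{proof}

\section{The star graph and peelable systems}\label{sec:star}

In this section we build peelable systems out of edges and triples. The edges come from the star graph of Akers and Krishnamurthy \cite{AK}.

For $d\ge0$ let $\Sigma_d$ be the group of permutations of $\{0,1,\ldots,d\}$, and let $\tau_i$ be the transposition $(0\ i)$. The \emph{star graph} has vertex set $\Sigma_d$ and, for each $i\in[d]$, an edge of type $i$ joining $\sigma$ to $\sigma\tau_i$. The edges of each type form a perfect matching. The next observation is closely related to the description of shortest factorizations into star transpositions \cite{Pak}. We give a direct proof.

\begin{lemma}\label{lem:forest}
A set of edges of the star graph with at most two edges of each type contains no cycle.
\end{lemma}
\begin{proof}
View a vertex as an arrangement of distinct tokens in slots $0,\ldots,d$. An edge of type $i$ exchanges the contents of slots $0$ and $i$. Suppose that a cycle has successive types $a_1,\ldots,a_\ell$, each occurring at most twice. Consecutive types differ, and at the end every token is back in its initial slot.

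If a type occurred only once, the corresponding slot would lose its token for good. So some type occurs twice. Let $j$ be the least index for which $a_j$ has occurred before. Step $j-1$ is the first occurrence of $a_{j-1}$, so just before step $j$, slot $0$ holds the token that started in slot $a_{j-1}$. Step $j$ puts this token into slot $a_j\ne a_{j-1}$, and that slot is never touched again. This is a contradiction.
\end{proof}

The triples come from the standard expansion argument for sparse random codes (compare \cite{Gallager,SS}).

\begin{lemma}\label{lem:triples}
For all sufficiently large $n$ there is a system $\cT$ with $n$ types on a set $W$ of $3n^4$ points such that all blocks are triples, there are $n^4-O(n^2)$ blocks of each type, and every admissible set of blocks covers at least three points exactly once.
\end{lemma}
\begin{proof}
Put $m:=n^4$. Independently for each type, order $W$ uniformly at random and cut the ordering into $m$ consecutive triples. Call an admissible set \emph{bad} if it covers at most two points exactly once. A bad set has $s$ blocks with $2\le s\le2n$.

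Fix the indices of an admissible set of $s$ blocks, and reveal its $3s$ entries one at a time. Call an entry a \emph{repeat} if it equals an earlier one. A point covered $c\ge2$ times accounts for $c-1\ge c/2$ repeats, so a bad set has at least $3s/2-1$ repeats. Given the past, each entry is uniform on at least $3m-5$ points, so it is a repeat with probability at most
\[
\frac{3s}{3m-5}\le\frac{2s}{m}\le\frac4{n^3}.
\]
The expected number of bad sets of size $s$ is therefore at most
\[
\left(\frac{enm}{s}\right)^s2^{3s}\left(\frac{2s}{m}\right)^{3s/2-1}
=(16en)^s\left(\frac{2s}{m}\right)^{s/2-1}
\le\frac{n^3}{4}\left(\frac{32e}{\sqrt n}\right)^s .
\]
For large $n$ the sum over $s\ge2$ is $O(n^2)$. Fix an outcome with $O(n^2)$ bad sets, and delete one block from each of them.
\end{proof}

We combine the two ingredients by placing a copy of $W$ over every vertex of the star graph. For $0\le d\le n$, let $\cS_d$ be the system on $\Sigma_d\times W$ whose blocks of type $i$ are
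\begin{align*}
&\{\sigma,\sigma\tau_i\}\times\{w\}, && \sigma\in\Sigma_d,\ w\in W, && \text{if } i\le d,\\
&\{\sigma\}\times T, && \sigma\in\Sigma_d,\ T\text{ a block of type $i$ in }\cT, && \text{if } i>d,
\end{align*}
each set being listed once.

\begin{prop}\label{prop:product}
The system $\cS_d$ is peelable.
\end{prop}
\begin{proof}
Let $F$ be an admissible set of blocks. Let $E$ be the set of edges of the star graph obtained by projecting the edges in $F$ to $\Sigma_d$. By Lemma~\ref{lem:forest}, $E$ is a forest. If $E\ne\emptyset$, let $\sigma$ be a vertex lying on exactly one edge of $E$. If $E=\emptyset$, choose $\sigma$ so that the fibre $\{\sigma\}\times W$ contains a block of $F$.

In both cases the fibre meets a block of $F$. All the edges in $F$ that meet the fibre have the same type. Hence they are disjoint, and together they cover at most two points of the fibre. If the fibre contains no triple of $F$, one of these points is covered exactly once. Otherwise, by Lemma~\ref{lem:triples}, at least three points of the fibre lie in exactly one triple of $F$, and one of them lies in no edge of $F$.
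\end{proof}

For fixed $n$, the star graph also leaves room for singletons.

\begin{prop}\label{prop:split}
For every $n\ge1$ there is a peelable system with $N:=n\cdot(n+1)!$ points and $N/2+1$ blocks of each of $n$ types.
\end{prop}
\begin{proof}
Regard the star graph on $\Sigma_n$ as a system. Choose an edge $\{u,v\}$ of type $i$ and replace it by the singletons $\{u\}$ and $\{v\}$, both of type $i$. We check that the result is peelable. Let $F$ be admissible.

If $F$ contains neither singleton, it is a nonempty forest by Lemma~\ref{lem:forest}, and a leaf is covered exactly once. If $F$ contains both, then replacing them by $\{u,v\}$ does not change how often any point is covered, and we are in the previous case. Finally, suppose that $F$ contains just one of them, say $\{u\}$. Then either $F=\{\{u\}\}$, or the edges in $F$ form a nonempty forest, which has a leaf other than $u$.

The disjoint union of these systems over $i\in[n]$ has the required parameters.
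\end{proof}

\section{Separating systems with many types}\label{sec:many}

Theorem~\ref{thm:large} is a consequence of the following result, which also shows that peelable systems are asymptotically as efficient as arbitrary separating ones.

\begin{thm}\label{thm:systems}
Let $n$ be sufficiently large, let $q\ge n^6$, and let $\theta$ be as in Theorem~\ref{thm:large}. Consider systems with at least $q$ blocks of each of $n$ types.
\begin{enumerate}
\item There is a peelable one with at most $\left(\frac6{2+\theta}+O\left(\frac1n\right)\right)q$ points.
\item Every separating one has at least $\left(\frac6{2+\theta}-O\left(\frac{\log\log n}{\log n}\right)\right)q$ points.
\end{enumerate}
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:large} from Theorem~\ref{thm:systems}]
For large $n$, Theorem~\ref{thm:systems} gives the required estimate for $b(n,q)$. By Lemma~\ref{lem:translate}, $\beta(n,q)$ differs from $b(n,q)$ by at most $n+1=O(q/n)$. For the finitely many remaining $n\ge3$, the bound $\beta(n,q)\le nq+n+1$ is enough.
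\end{proof}

We turn to the proof of Theorem~\ref{thm:systems}. Call a system \emph{simple} if different blocks are different as sets. The edges of a simple system form a simple graph on $V$ in which each type is a matching.

\begin{lemma}\label{lem:simple}
A separating system can be made simple by deleting at most $\binom n2$ blocks.
\end{lemma}
\begin{proof}
Two blocks of the same type can be equal as sets only if both are empty, and this gives a balanced relation. For types $i<j$, Lemma~\ref{lem:injective} shows that at most one pair $(B_i,B_j)\in\cB_i\times\cB_j$ satisfies $\one_{B_i}-\one_{B_j}=0$. Delete $B_j$ for each such pair.
\end{proof}

The main step is a bound on the number of edges. Passing to a subgraph of large minimum degree could lose a factor of two here. We use instead the argument with one walker on every vertex, which is known from Friedgut's proof \cite{Winkler} of the Graham--Kleitman theorem on increasing trails \cite{GK}.

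\begin{lemma}\label{lem:degree}
Let $n\ge3$. In a simple separating system with $n$ types and $k\ge1$ points, the graph of edges has average degree
\[
\Delta\le\frac{\log k+O(n\log\log n)}{\log n}.
\]
\end{lemma}
\begin{proof}
Let $\pi$ be a uniformly random permutation of $[n]$. A walker starts at a point and moves at times $t=1,\ldots,n$ as follows. If its current point lies on an edge of type $\pi(t)$, it crosses that edge. Otherwise it stays where it is.

Each time step permutes $V$. If one walker starts at every point, then every edge is crossed exactly twice, so there are $\Delta k$ crossings in total. We may therefore fix a starting point $v_0$ for which the number $\ell$ of crossings satisfies $\mathbb E\,\ell\ge\Delta$. The walker from $v_0$ traces a \emph{trail} $v_0,v_1,\ldots,v_\ell$, whose edges $e_j=\{v_{j-1},v_j\}$ have distinct types.

Put $H:=\sum_{j=1}^n1/j$ and $r:=\lceil e^2H\rceil$. Call a trail \emph{tame} if no point appears in it more than $r$ times. We first show that
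\begin{equation}\label{eq:tame}
\mathbb P(\text{the trail is not tame})\le1/n.
\end{equation}
Let $X_s$ be the position of the walker after time $s$, with $X_0=v_0$. For $t>s$, condition on $\pi(1),\ldots,\pi(t-1)$. At most one edge joins $X_{t-1}$ to $X_s$, so the walker crosses into $X_s$ at time $t$ with probability at most $1/(n-t+1)$. If the trail is not tame, then for some $0\le s<n$ this happens at $r$ different times. The probability of that event is at most
\[
n\sum_{1\le t_1<\cdots<t_r\le n}\ \prod_{j=1}^r\frac1{n-t_j+1}\le\frac{nH^r}{r!}\le n\left(\frac{eH}{r}\right)^r\le ne^{-r}\le\frac1n .
\]

Next we count the tame trails from $v_0$. The alternating sum along a trail telescopes:
\[
\sum_{j=1}^\ell(-1)^{j-1}\one_{e_j}=\one_{v_0}+(-1)^{\ell-1}\one_{v_\ell}.
\]
By Lemma~\ref{lem:injective}, the set $\{e_1,\ldots,e_\ell\}$ is determined by $v_\ell$ together with the sets of types used at odd and at even positions. So there are at most $3^nk$ possible edge sets. The edge set of a tame trail has maximum degree at most $2r$, and can thus be traversed from $v_0$ in at most $(2r)^n$ ways. Hence there are at most $(6r)^nk$ tame trails.

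The walker can trace a given trail of length $\ell$ only if the $\ell$ types of that trail appear in $\pi$ in the right order. This has probability $1/\ell!$. Since $L!\ge n^Le^{-n}$, every positive integer $L$ satisfies
\[
\mathbb P(\text{the trail is tame and }\ell\ge L)\le\frac{(6r)^nk}{L!}\le\frac{(6er)^nk}{n^L}.
\]
The right-hand side is at most $1/n$ for
\[
L:=\left\lceil\frac{\log k+n\log(6er)}{\log n}\right\rceil+1.
\]
Together with \eqref{eq:tame} and $\ell\le n$, this gives $\Delta\le\mathbb E\,\ell\le L+2$. As $r=O(\log n)$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:systems}]
(1) Put $d:=\min\{n,\lfloor\log_nq\rfloor-6\}$. Then $d\ge0$ and $0\le\theta-d/n\le7/n$. Take the disjoint union of the $n$ systems obtained from $\cS_d$ by shifting the types cyclically. It is peelable by Proposition~\ref{prop:product}, and it has $K:=3n^5(d+1)!$ points. Each type consists of edges in $d$ of the summands and of triples in the other $n-d$. So each type has at least
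\[
Q:=\left(1-O(n^{-2})\right)\frac Kn\left(\frac d2+\frac{n-d}3\right)=\left(1-O(n^{-2})\right)\frac{2+d/n}{6}\,K
\]
blocks. Since $(d+1)!\le n^d\le q/n^6$, we have $K\le3q/n$. The disjoint union of $\lceil q/Q\rceil$ copies has at least $q$ blocks of each type, and its number of points is at most
\[
\frac{qK}{Q}+K\le\left(\frac6{2+\theta}+O\left(\frac1n\right)\right)q .
\]

(2) Let the system have $k$ points. We may assume $k\le3q$, as otherwise there is nothing to prove. Make the system simple by Lemma~\ref{lem:simple}. At least $nq-n^2/2$ blocks remain, and their sizes sum to at most $nk$. Among them there are at most one empty block, at most $k$ singletons, and exactly $\Delta k/2$ edges, where $\Delta$ is the average degree. Therefore
\[
3\left(nq-\frac{n^2}2\right)-nk\le\sum_B(3-|B|)\le3+2k+\frac{\Delta k}2,
\]
which implies
\[
k\left(2+\frac{\Delta+4}n\right)\ge6q-4n.
\]
Each type is a matching, so $\Delta\le n$. Combining this with Lemma~\ref{lem:degree} and $k\le3q$, we get $\Delta/n\le\theta+O(\log\log n/\log n)$. The claimed bound on $k$ follows.
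\end{proof}

\section{Stable systems and fixed dimension}\label{sec:stable}

We now fix $n$ and let $q$ grow. For $n\le3$, optimal strategies can be built by repeating a fixed group of questions \cite{JDAB}. We first show that repetition is asymptotically optimal in every dimension.

\begin{thm}\label{thm:limit}
For every $n$ the limit $\lambda_n=\lim_{q\to\infty}\beta(n,q)/q$ exists. It is the infimum of $k/q$ over all $k,q\ge1$ for which some stable system on $k$ points has at least $q$ blocks of each of $n$ types.
\end{thm}

A union of separating systems need not be separating, because unbalanced relations in different summands can add up to a balanced one. The next lemma removes this obstruction at a bounded cost.

\begin{lemma}\label{lem:stabilize}
A separating system with $n$ types can be made stable by deleting at most $c_n:=4^{n+1}n^2$ blocks.
\end{lemma}
\begin{proof}
Let $\cS$ be the system. For each of the at most $4^n$ signatures, choose a maximal family of relations of $\cS$ that have this signature and pairwise disjoint supports. Call the signature \emph{common} if its family has at least $2n$ members. For every other signature, delete all blocks in the supports of its family. This removes at most $4^n(2n)^2=c_n$ blocks. By maximality, every relation of the resulting system $\cS'$ has a common signature.

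Suppose that a disjoint union of copies of $\cS'$ has a balanced relation. Its nonzero restrictions to the copies are relations $\eps_1,\ldots,\eps_t$ of $\cS'$, with signatures $(I_j^+,I_j^-)$. The sets $I_j^+$ are pairwise disjoint, the sets $I_j^-$ are pairwise disjoint, and the two unions are equal.

Choose relations $\eta_1,\ldots,\eta_t$ of $\cS$ one after another, so that $\eta_j$ has the signature of $\eps_j$ and the supports are pairwise disjoint. This is possible because fewer than $2n$ blocks have been used before each step, and each of them lies in the support of at most one member of the relevant family. Then $\eta_1+\cdots+\eta_t$ is a balanced relation of $\cS$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:limit}]
Let $\lambda$ be the infimum, which is finite by Proposition~\ref{prop:split}. Taking copies of a stable system gives $\limsup_q b(n,q)/q\le\lambda$. Applying Lemma~\ref{lem:stabilize} to a system that attains $b(n,q)$ gives $b(n,q)\ge\lambda(q-c_n)$ for $q>c_n$. Now use Lemma~\ref{lem:translate}.
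\end{proof}

For the rest of the section, consider a stable system on $k$ points with at least $q\ge1$ blocks of each of $n$ types.

\begin{lemma}\label{lem:rainbow}
The system has no relation whose blocks all have different types. In particular:
\begin{enumerate}
\item it is simple and has no empty block;
\item if both ends of an edge are singletons, then these singletons have the same type;
\item no cycle of even length consists of edges of different types.
\end{enumerate}
\end{lemma}
\begin{proof}
If $\eps$ were such a relation, then $\eps$ on one copy of the system together with $-\eps$ on another would be a balanced relation. Each of the excluded configurations gives a relation of this kind. For (2), note that the type of the edge differs from the types of the singletons, since blocks of one type are disjoint. For (3), alternate the signs around the cycle.
\end{proof}

Let $s_i$ be the number of singletons of type $i$, and let $t_i$ be the number of points that lie in neither a singleton nor an edge of type $i$. Put
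\[
S:=\sum_{i=1}^ns_i,\qquad T:=\sum_{i=1}^nt_i,\qquad g:=2q-k.
\]
There are at most $s_i+(k-s_i-t_i)/2+t_i/3$ blocks of type $i$. Hence
\begin{equation}\label{eq:gain}
g\le s_i-\frac{t_i}3\quad\text{for every } i,\qquad\text{and so}\qquad ng\le S-\frac T3 .
\end{equation}
By Lemma~\ref{lem:rainbow}(1) we have $S\le k$. Thus $ng\le k$, which is the bound $k/q\ge2n/(n+1)$ attained asymptotically in \eqref{eq:known}. With four types a new obstruction appears.

\begin{prop}\label{prop:four}
If $n\ge4$, then $k/q\ge(6n+2)/(3n+4)$.
\end{prop}
\begin{proof}
For $a\in\{1,4\}$, an \emph{$a$-fork} consists of an edge $\{v,x\}$ of type $2$, an edge $\{v,y\}$ of type $3$, and singletons $\{x\}$ and $\{y\}$ of type $a$. Here $x\ne y$, because the system is simple. An $a$-fork gives the relation
\[
\one_{\{v,x\}}-\one_{\{v,y\}}-\one_x+\one_y=0,
\]
with signature $(\{2,a\},\{3,a\})$. The relation of a $1$-fork in one copy of the system, together with the negative of the relation of a $4$-fork in another copy, would be balanced. So we can fix $a\in\{1,4\}$ for which there is no $a$-fork.

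Let $u:=k-S$ be the number of points that are not singletons. Suppose that $\{v\}$ is a singleton of type $a$. Then for some $j\in\{2,3\}$, either $v$ lies on no edge of type $j$, or the other end of that edge is not a singleton of type $a$. In the first case $v$ is counted by $t_j$. In the second case the other end is not a singleton at all, by Lemma~\ref{lem:rainbow}(2), and it determines $v$ once $j$ is given. Therefore $s_a\le t_2+t_3+2u$. By \eqref{eq:gain},
\[
g\le s_a\le T+3u=3\left(k-S+\frac T3\right)\le3(k-ng).
\]
Thus $2q-k\le3k/(3n+1)$, which is the assertion.
\end{proof}

For large $n$, singletons must be much rarer still. The reason is that many paths leave a typical singleton, while few of them can end at any one point.

\begin{prop}\label{prop:factorial}
There is an absolute constant $n_0$ such that $2-k/q\le2^{n+1}/(n-2)!$ whenever $n\ge n_0$.
\end{prop}
\begin{proof}
We may assume $g>0$. Then \eqref{eq:gain} gives $S>0$ and $T\le3S$. Let $m(v)$ be the number of types that have no edge at $v$. We have
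\begin{equation}\label{eq:missing}
\sum_{v}m(v)=S+T\le4S.
\end{equation}

A \emph{$j$-chain} is a sequence of distinct points $v_1,\ldots,v_j$ such that
\[
B_1:=\{v_1\},\quad B_2:=\{v_1,v_2\},\quad\ldots,\quad B_j:=\{v_{j-1},v_j\}
\]
are blocks of $j$ different types. Let $W_j$ be the number of $j$-chains, so that $W_1=S$. Let $w_j$ be the largest number of $j$-chains with a common last point.

A chain is determined by its last point and the sequence of types of its $j-1$ edges. It is also determined by its set of blocks. Since $\sum_{i=1}^j(-1)^{j-i}\one_{B_i}=\one_{v_j}$, Lemma~\ref{lem:injective} shows that this set is determined by the last point and the sets of types used at odd and at even positions. These two descriptions give
\begin{equation}\label{eq:wj}
w_j\le\min\left\{\frac{n!}{(n-j+1)!},\ 2^j\binom nj\right\}.
\end{equation}

We now extend a $j$-chain. At least $n-j-m(v_j)$ edges at $v_j$ have a type not used by the chain. We claim that at most one of them leads back to the chain. If $\{v_j,v_a\}$ is such an edge, then $a\le j-2$ by simplicity, and $j-a$ is even by Lemma~\ref{lem:rainbow}(3). Two such edges, to $v_a$ and $v_b$ with $a<b$, would form a cycle $v_j,v_a,\ldots,v_b,v_j$ of even length $b-a+2$ whose edges have different types. This is impossible, and the claim follows. Summing over all $j$-chains and using \eqref{eq:missing}, we obtain
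\begin{equation}\label{eq:recursion}
W_{j+1}\ge(n-j-1)W_j-4Sw_j .
\end{equation}

Put $R_j:=(n-2)!/(n-j-1)!$ for $1\le j\le n-1$, so that $R_1=1$ and $R_{j+1}=(n-j-1)R_j$. Dividing \eqref{eq:recursion} by $SR_{j+1}$ and summing gives
\begin{equation}\label{eq:survive}
\frac{W_{n-1}}{S\,(n-2)!}\ge1-4\sum_{j=1}^{n-2}\frac{w_j}{R_{j+1}}.
\end{equation}
By \eqref{eq:wj}, for $1\le j\le n-2$,
\begin{align*}
\frac{w_j}{R_{j+1}}&\le\frac{n(n-1)}{(n-j)(n-j-1)}\min\left\{\frac1{n-j+1},\frac{2^j}{j!}\right\}\\
&\le(j+1)^2\min\left\{\frac1{n-j+1},\frac{2^j}{j!}\right\}.
\end{align*}
The last expression does not depend on the system. It tends to $0$ as $n\to\infty$ for each fixed $j$, and it is bounded by the summable sequence $(j+1)^22^j/j!$. By dominated convergence, the right-hand side of \eqref{eq:survive} is at least $1/2$ once $n$ exceeds an absolute constant. Using \eqref{eq:wj} once more,
\[
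\tfrac12S\,(n-2)!\le W_{n-1}\le kw_{n-1}\le kn2^{n-1}.
\]
Finally, $g\le S/n$ and $k<2q$, so
\[
2-\frac kq=\frac gq\le\frac{2S}{nk}\le\frac{2^{n+1}}{(n-2)!}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fixed}]
The limit exists by Theorem~\ref{thm:limit}, and it equals $2n/(n+1)$ for $n\le3$ by \eqref{eq:known}. For $n\ge4$, Theorem~\ref{thm:limit} and Proposition~\ref{prop:four} give
\[
\lambda_n\ge\frac{6n+2}{3n+4}=\frac{2n}{n+1}+\frac{2}{(n+1)(3n+4)}.
\]
In the same way, Proposition~\ref{prop:factorial} gives the upper bound on $2-\lambda_n$. The system of Proposition~\ref{prop:split} is stable, so with $N=n\cdot(n+1)!$ we have
\[
2-\lambda_n\ge2-\frac{N}{N/2+1}=\frac4{N+2}\ge\frac4{(n+2)!}.\qedhere
\]
\end{proof}

\section{Concluding remarks and open questions}\label{sec:remarks}

We made no attempt to optimize the exponent in the hypothesis $q\ge n^6$. Some hypothesis of this kind is needed, since $\beta(n,n)$ has order $n\log n$ \cite{DDST}.

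The two bounds on $2-\lambda_n$ in Theorem~\ref{thm:fixed} differ by a factor $2^nn^{O(1)}$. The exponential part comes from signs. Lemma~\ref{lem:injective} compares only those paths that use the same types at odd positions and the same types at even positions, whereas the star graph separates paths whatever their signs.

\begin{quest}
Does $\big(n!\,(2-\lambda_n)\big)^{1/n}$ converge as $n\to\infty$? If so, which number in $[1,2]$ is its limit?
\end{quest}

Theorem~\ref{thm:limit} expresses $\lambda_n$ as an infimum of rational numbers, but gives no bound on the size of a nearly optimal stable system. For four pegs, Proposition~\ref{prop:four} gives $\lambda_4\ge13/8$, and we do not expect this to be sharp.

\begin{quest}
Is the infimum in Theorem~\ref{thm:limit} attained for every $n$? Is $\lambda_n$ always rational? What is $\lambda_4$?
\end{quest}

\end{document}
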